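\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}

\title{A short existence proof for the fractional Liouville equation in $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hyder's existence theorem for
$$(-\Delta)^{\frac n2}u=\pm(n-1)!\,e^{nu}\quad\text{in }\rn,\qquad \int_{\rn}e^{nu}dx=V,$$
in which both the volume $V$ and the polynomial part of $u$ are prescribed. One argument covers every $n\geq3$, with $0<V<|S^n|$ for the positive sign and any $V>0$ for the negative sign. We minimize a free energy among probability densities bounded by an explicit constant, and Young's inequality shows that the minimizer solves the equation. No Paneitz operator, Sobolev space, blow-up analysis or sharp functional inequality is needed.
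\end{abstract}

\section{Introduction to the problem}

Let $n\geq 3$. This note concerns the equation
\begin{equation}\label{pos}
(-\Delta)^{\frac n2}u=(n-1)!\,e^{nu}\quad\text{in }\rn
\end{equation}
under the condition
\begin{equation}\label{vol}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{equation}
On the Schwartz space $\s(\rn)$, the operator $(-\Delta)^{\frac n2}$ is the Fourier multiplier with symbol $|\xi|^n$. It is nonlocal for odd $n$. Solutions are sought in
$$L_{\frac n2}(\rn):=\left\{u\in L^1_{loc}(\rn):\int_{\rn}\frac{|u(x)|}{1+|x|^{2n}}dx<\infty\right\},$$
and are understood as in \cite{Hyd}.

\begin{defn}\label{sol}
For $u\in L_{\frac n2}(\rn)$ and $f\in L^1(\rn)$, the equation $(-\Delta)^{\frac n2}u=f$ means that
$$\int_{\rn}u\,(-\Delta)^{\frac n2}\varphi\,dx=\int_{\rn}f\varphi\,dx\quad\text{for all }\varphi\in\s(\rn).$$
\end{defn}

Lemma \ref{funda} shows that the first integral converges.

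In geometric terms, \eqref{pos}-\eqref{vol} asks for a metric $e^{2u}|dx|^2$ with $Q$-curvature $(n-1)!$ and volume $V$. The round sphere provides the solution $\log\frac{2}{1+|x|^2}$, whose volume is $|S^n|$. Smaller volumes were obtained by A. Chang and W. Chen in even dimension, and by T. Jin, A. Maalaoui, L. Martinazzi and J. Xiong in dimension $3$:

\medskip
\noindent\textbf{Theorem A (\cite{CC}, \cite{JMMX})}
\emph{If $n=3$, or if $n\geq4$ is even, then each $V\in(0,|S^n|)$ is the volume of a solution of \eqref{pos}.}
\medskip

J. Wei and D. Ye for $n=4$, and then A. Hyder and L. Martinazzi for all even $n\geq 4$, also controlled the solution at infinity:

\medskip
\noindent\textbf{Theorem B (\cite{WY}, \cite{HM})}
\emph{Suppose that $n\geq4$ is even, that $0<V<|S^n|$, and that $P$ is a polynomial with $\deg P\leq n-2$ and $x\cdot\nabla P(x)\to\infty$ as $|x|\to\infty$. Put $\alpha=\frac{2V}{|S^n|}$. Then \eqref{pos}-\eqref{vol} has a solution such that, for some $c\in\mathbb{R}$,}
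\begin{equation}\label{asymp}
u(x)=-P(x)-\alpha\log|x|+c+o(1)\quad\text{as }|x|\to\infty.
\end{equation}

Hyder \cite{Hyd} settled the odd dimensions, assuming only that the polynomial $P$ satisfies
\begin{equation}\label{condP}
\deg P\leq n-1,\qquad P(x)\to\infty\quad\text{as }|x|\to\infty.
\end{equation}
He also noted that his proof adapts to even $n$. The parity of $n$ plays no role below, so we state and reprove his result for all $n\geq3$.

\begin{thm}\label{thm-1}
Suppose that $n\geq3$, that $0<V<|S^n|$, and that the polynomial $P$ satisfies \eqref{condP}. Then \eqref{pos}-\eqref{vol} has a solution $u\in C^\infty(\rn)\cap L_{\frac n2}(\rn)$ for which \eqref{asymp} holds with $\alpha=\frac{2V}{|S^n|}$.
\end{thm}

The range of $V$ cannot be enlarged when $n=3$ or $n=4$, see \cite{JMMX} and \cite{Lin}.

For negative $Q$-curvature the equation becomes
\begin{equation}\label{neg}
(-\Delta)^{\frac n2}u=-(n-1)!\,e^{nu}\quad\text{in }\rn,
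\end{equation}
and every volume occurs. This was shown in \cite{HM} for $n$ and $P$ as in Theorem B, and in \cite{Hyd} for odd $n$ under \eqref{condP}.

\begin{thm}\label{thm-2}
Suppose that $n\geq3$, that $V>0$, and that the polynomial $P$ satisfies \eqref{condP}. Then \eqref{neg}-\eqref{vol} has a solution $u\in C^\infty(\rn)\cap L_{\frac n2}(\rn)$ for which \eqref{asymp} holds with $\alpha=-\frac{2V}{|S^n|}$.
\end{thm}

The proof in \cite{Hyd} moves the problem to $S^n$ and minimizes a functional on $H^{\frac n2}(S^n)$. It uses Beckner's sharp inequality \cite{Bec}, the conformal covariance and the regularity theory of the Paneitz operator, and a specially constructed smoothing of $\log|x|$. Other existence proofs for equations of this type use a sharp Moser-Trudinger-Adams inequality \cite{LiMa}, or the Leray-Schauder theorem with a priori bounds from elliptic estimates or blow-up analysis \cite{WY,HM,HMM,HYZ}.

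We take as unknown the probability density $e^{nu}/V$ and minimize its free energy. This point of view comes from the theory of point vortices of Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP} and of Kiessling \cite{Kie93}. The closest earlier work is that of Chanillo and Kiessling \cite{CK}, who prescribed Gauss curvatures of either sign in $\mathbb{R}^2$ in this way; see \cite{Kie00,Maa} for related higher order problems. In \cite{CK} the minimizers arise from a limit of $N$-particle Gibbs measures. One can also work directly with all densities of finite entropy, and control the interaction by the logarithmic Hardy-Littlewood-Sobolev inequality, as is done on the torus in \cite{CRS}.

Here we minimize only over densities bounded by one explicit constant $M$. Existence is then a matter of weak compactness in $L^2$, and the minimizer is bounded from the start. The constant $M$ is chosen so that the Gibbs density generated by the minimizer is itself a competitor, which forces the two to coincide.

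The separate devices have precedents. Bounding a potential by the entropy through Young's inequality is standard. An artificial upper bound on the density appears in the work of Auchmuty and Beals \cite{AB}. Chayes and Panferov \cite{CP} reduce to bounded densities for interactions with bounded attractive part. A variation along a segment of densities, combined with convexity of the entropy, is used by H. Li, T. Li, J. Wei and W. Yang \cite{LLWY} for radial solutions of a singular $Q$-curvature equation. Our contribution is to combine these devices in Theorem \ref{thm-mf}, and to observe that it gives Theorems \ref{thm-1} and \ref{thm-2} in full. Beyond basic real and functional analysis, we quote only a classical fact on the growth of polynomials (Proposition \ref{growth}), which is also used implicitly in \cite{Hyd}.

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}}

Both results are consequences of the following statement about integral equations.

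\begin{thm}\label{thm-mf}
Let $\mu$ be a Borel probability measure on $\rn$, and let $G:\rn\times\rn\to[0,\infty]$ be a symmetric Borel function with
\begin{equation}\label{A}
A:=\sup_{x\in\rn}\int_{\rn}e^{G(x,y)}d\mu(y)<\infty.
\end{equation}
Write $G\rho(x):=\int_{\rn}G(x,y)\rho(y)\,d\mu(y)$. Then for every $\beta\in(-\infty,2)$ there is a bounded Borel function $\rho$ such that
\begin{equation}\label{mf}
\rho=\frac{e^{\beta G\rho}}{\int_{\rn}e^{\beta G\rho}\,d\mu}\quad\text{in }\rn.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
In both theorems $\alpha<2$, so we can fix $s\in(0,n)$ with $\beta:=n\alpha/s<2$. By Proposition \ref{growth}, $e^{-nP}$ decays faster than any power of $|x|$. Set
\begin{equation}\label{data}
K(x):=\frac{c_0\,e^{-nP(x)}}{(1+|x|)^{n\alpha}},\qquad d\mu:=K\,dx,\qquad
G(x,y):=s\log\frac{(1+|x|)(1+|y|)}{|x-y|},
\end{equation}
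where $c_0>0$ makes $\mu$ a probability measure. By Lemma \ref{kernel} below, Theorem \ref{thm-mf} applies and gives a bounded solution $\rho$ of \eqref{mf}. The function $f:=\rho K$ is positive and bounded, decays faster than any power, and has $\int_{\rn}f\,dx=1$. Its logarithmic potential satisfies
\begin{equation}\label{v}
v(x):=\int_{\rn}\log\frac{1}{|x-y|}\,f(y)\,dy=\frac1s\,G\rho(x)-\log(1+|x|)+\text{const}.
\end{equation}
By \eqref{mf} and \eqref{v}, $\rho$ is a positive multiple of $(1+|x|)^{n\alpha}e^{n\alpha v}$. Hence $f$ is a positive multiple of $e^{n(-P+\alpha v)}$, and there is $c_1\in\mathbb{R}$ such that
\begin{equation}\label{u}
u:=-P+\alpha v+c_1\qquad\text{satisfies}\qquad e^{nu}=Vf\quad\text{in }\rn.
\end{equation}

In particular $u$ has volume $V$. By Lemma \ref{kernel}, $G\rho$ is bounded and has a limit at infinity. Thus \eqref{v} gives \eqref{asymp} and the bound $|u(x)|\leq C(1+|x|)^{n-1}$, so that $u\in L_{\frac n2}(\rn)$. By Lemma \ref{smooth} below, $u$ is smooth.

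Finally, let $\varphi\in\s(\rn)$, $\psi:=(-\Delta)^{\frac n2}\varphi$ and $\gamma_n:=\frac{(n-1)!}{2}|S^n|$. Lemma \ref{funda} gives
$$\int_{\rn}u\psi\,dx=\alpha\int_{\rn}f(y)\int_{\rn}\log\frac{1}{|x-y|}\,\psi(x)\,dx\,dy=\alpha\gamma_n\int_{\rn}f\varphi\,dy.$$
Here Fubini's theorem applies because $|\psi(x)|\leq C(1+|x|)^{-2n}$ and $\int_{\rn}\big|\log|x-y|\big|f(y)\,dy\leq C\log(2+|x|)$. For $\alpha=\pm\frac{2V}{|S^n|}$ we have
$$\alpha\gamma_nf=\pm(n-1)!\,Vf=\pm(n-1)!\,e^{nu},$$
so $u$ solves \eqref{pos} or \eqref{neg}, respectively.
\end{proof}

\begin{lem}\label{kernel}
For $\mu$ and $G$ as in \eqref{data}, we have $G\geq0$ and \eqref{A} holds. If $\rho$ is bounded, then $G\rho$ is bounded and has a finite limit at infinity.
\end{lem}

\begin{proof}
The inequalities $|x-y|\leq(1+|x|)(1+|y|)$ and $1+|x|\leq(1+|y|)(1+|x-y|)$ give
$$1\leq e^{G(x,y)}\leq(1+|y|)^{2s}\left(1+\frac{1}{|x-y|}\right)^s.$$
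The function $k(y):=(1+|y|)^{2s}K(y)$ is bounded and integrable. Splitting the integral at $|x-y|=1$ and using $s<n$, we get
$$A\leq2^s\|k\|_{L^1(\rn)}+2^s\|k\|_{L^\infty(\rn)}\int_{|z|<1}\frac{dz}{|z|^s}<\infty.$$
Since $G^2\leq2e^G$, the functions $G(x,\cdot)$ form a bounded set in $L^2(\mu)$. So they are uniformly integrable, and $G\rho$ is bounded. As $|x|\to\infty$ they converge pointwise to $s\log(1+|\cdot|)$, hence also in $L^1(\mu)$ by Vitali's theorem. Therefore $G\rho(x)$ converges.
\end{proof}

We turn to Theorem \ref{thm-mf}. Its proof makes two uses of Young's inequality
\begin{equation}\label{young}
ab\leq a\log a-a+e^b\qquad(a\geq0,\ b\in\mathbb{R}),
\end{equation}
where $0\log0=0$, and where equality holds only for $a=e^b$. For $a>0$ this is $1+t\leq e^t$ with $t=b-\log a$.

\begin{proof}[Proof of Theorem \ref{thm-mf}]
Let $\beta^+:=\max\{\beta,0\}$, and put
$$B:=\frac{(2+|\beta|)A}{2-\beta^+},\qquad M:=e^{|\beta|B},\qquad
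\D:=\left\{\rho\in L^2(\mu):0\leq\rho\leq M,\ \int_{\rn}\rho\,d\mu=1\right\}.$$
Note that $1\in\D$, and that $0\leq G\rho\leq MA$ for $\rho\in\D$. Writing $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$, define on $\D$
$$H(\rho):=\int_{\rn}\rho\log\rho\,d\mu,\qquad F(\rho):=H(\rho)-\frac\beta2\langle G\rho,\rho\rangle.$$

\emph{Step 1: $F$ has a minimizer.} The set $\D$ is closed, bounded and convex in $L^2(\mu)$, hence weakly compact. On $\D$ the functional $H$ is convex and continuous, hence weakly lower semicontinuous. Suppose that $\rho_j\rightharpoonup\rho$ in $\D$. Since $G(x,\cdot)\in L^2(\mu)$ for every $x$, we have $G\rho_j\to G\rho$ pointwise, and then in $L^2(\mu)$ by bounded convergence. Thus $\langle G\rho_j,\rho_j\rangle\to\langle G\rho,\rho\rangle$. It follows that $F$ attains its minimum on $\D$. From now on $\rho$ denotes a minimizer.

\smallskip
\emph{Step 2: $0\leq G\rho\leq B$.} Let $m:=\sup G\rho$, which is finite. Integrating \eqref{young} with $a=\rho(y)$ and $b=G(x,y)$ against $d\mu(y)$ gives $m\leq A+H(\rho)$. Moreover $F(\rho)\leq F(1)\leq\frac{|\beta|}{2}A$ and $0\leq\langle G\rho,\rho\rangle\leq m$. Therefore
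$$m\leq A+F(\rho)+\frac\beta2\langle G\rho,\rho\rangle\leq A+\frac{|\beta|}{2}A+\frac{\beta^+}{2}m.$$
As $\beta^+<2$, this says that $m\leq B$.

\smallskip
\emph{Step 3: $\rho$ solves \eqref{mf}.} Let $\sigma$ be the right-hand side of \eqref{mf}. By Step 2 the oscillation of $\beta G\rho$ is at most $|\beta|B$, so $M^{-1}\leq\sigma\leq M$ and $\sigma\in\D$. For $0<t<1$, the minimality of $\rho$, the convexity of $H$ and the symmetry of $G$ give
$$0\leq\frac{F(\rho+t(\sigma-\rho))-F(\rho)}{t}\leq H(\sigma)-H(\rho)-\langle\beta G\rho,\sigma-\rho\rangle+O(t).$$
Here we may replace $\beta G\rho$ by $\log\sigma$, because the two differ by a constant and $\int_{\rn}(\sigma-\rho)\,d\mu=0$. Letting $t\to0$ we obtain $H(\rho)\leq\langle\log\sigma,\rho\rangle$, or equivalently
$$\int_{\rn}\big(\rho\log\rho-\rho+\sigma-\rho\log\sigma\big)\,d\mu\leq0.$$
By \eqref{young} with $a=\rho$ and $b=\log\sigma$, the integrand is nonnegative and vanishes only where $\rho=\sigma$. Hence $\rho=\sigma$ $\mu$-almost everywhere. Taking $\sigma$ as the representative of $\rho$ leaves $G\rho$ unchanged, and then \eqref{mf} holds at every point.
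\end{proof}

The threshold in Theorem \ref{thm-1} is the product of two restrictions. Lemma \ref{kernel} needs $s<n$ and Step 2 needs $\beta<2$. Together they allow any $n\alpha=\beta s<2n$, that is, any $V<|S^n|$.

\begin{lem}\label{smooth}
The function $v$ in \eqref{v} belongs to $C^\infty(\rn)$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(\rn)$ equal to $1$ on the unit ball, and set $\Phi_1(z):=-\chi(z)\log|z|$ and $\Phi_2(z):=-(1-\chi(z))\log|z|$. Then $v=\Phi_1*f+\Phi_2*f$. The second term is smooth, because $\Phi_2$ is smooth and each of its derivatives of positive order is bounded. The function $\Phi_1$ and its distributional gradient are integrable and compactly supported. As $f$ is bounded, $v$ is continuous. If $v\in C^j(\rn)$ for some $j\geq0$, then $f\in C^j(\rn)$ by \eqref{u}. Hence $\nabla(\Phi_1*f)=(\nabla\Phi_1)*f\in C^j(\rn)$, and $v\in C^{j+1}(\rn)$. The lemma follows by induction.
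\end{proof}

\appendix
\section{Appendix}

The following linear facts are classical, and we prove them for completeness. Our convention is $\hat\varphi(\xi)=\int_{\rn}e^{-ix\cdot\xi}\varphi(x)\,dx$.

\begin{lem}[Fundamental solution]\label{funda}
Let $\varphi\in\s(\rn)$ and $\psi:=(-\Delta)^{\frac n2}\varphi$. Then
\begin{itemize}
\item[(i)] $|\psi(x)|\leq C(1+|x|)^{-2n}$;
\item[(ii)] $\int_{\rn}p\,\psi\,dx=0$ for every polynomial $p$ with $\deg p\leq n-1$;
\item[(iii)] $\int_{\rn}\log\frac{1}{|x-y|}\,\psi(x)\,dx=\gamma_n\varphi(y)$ for every $y\in\rn$, where $\gamma_n=\frac{(n-1)!}{2}|S^n|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $\hat\psi=|\xi|^n\hat\varphi$ is integrable, so $\psi$ is bounded. Also $|D^\nu\hat\psi(\xi)|\leq C_\nu|\xi|^{n-|\nu|}$ for $\xi\neq0$. Let $R:=|x|\geq1$, and take $\chi\in C_c^\infty(\rn)$ equal to $1$ on the unit ball. In the inversion formula for $\psi(x)$, split $\hat\psi$ into $\chi(R\xi)\hat\psi$ and $(1-\chi(R\xi))\hat\psi$, and integrate the second part by parts $2n+1$ times in the direction of $x$. This gives
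$$|\psi(x)|\leq C\int_{|\xi|\leq C/R}|\xi|^n\,d\xi+\frac{C}{R^{2n+1}}\int_{|\xi|\geq1/R}\frac{d\xi}{|\xi|^{n+1}}\leq\frac{C}{R^{2n}}.$$

(ii) By (i), $\hat\psi\in C^{n-1}(\rn)$, and $\int_{\rn}x^\nu\psi\,dx=i^{|\nu|}D^\nu\hat\psi(0)$ for $|\nu|\leq n-1$. These derivatives vanish because $\hat\psi(\xi)=O(|\xi|^n)$.

(iii) By translation we may assume $y=0$. In Frullani's formula
$$\log\frac1{|x|}=\frac12\int_0^\infty\big(e^{-t|x|^2}-e^{-t}\big)\frac{dt}{t}$$
the integrand has constant sign for each $x$. By (i) we can therefore integrate against $\psi$ and exchange the integrals. Using $\int_{\rn}\psi\,dx=0$, then Parseval's identity, and then integrating in $t$, we find
\begin{align*}
\int_{\rn}\log\frac1{|x|}\,\psi(x)\,dx
&=\frac12\int_0^\infty\int_{\rn}e^{-t|x|^2}\psi(x)\,dx\,\frac{dt}{t}\\
&=\frac{1}{2(2\pi)^n}\int_{\rn}|\xi|^n\hat\varphi(\xi)\int_0^\infty\Big(\frac\pi t\Big)^{\frac n2}e^{-\frac{|\xi|^2}{4t}}\,\frac{dt}{t}\,d\xi\\
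&=\frac12(4\pi)^{\frac n2}\,\Gamma\Big(\frac n2\Big)\,\varphi(0).
\end{align*}
The constant equals $\gamma_n$, by the formula $|S^n|=2\pi^{\frac{n+1}{2}}/\Gamma(\frac{n+1}{2})$ and the duplication formula for $\Gamma$.
\end{proof}

The last statement is a standard consequence of the Tarski-Seidenberg theorem, see \cite[Appendix A.2]{Hor}.

\begin{prop}\label{growth}
Let $P$ be a real polynomial on $\rn$ with $P(x)\to\infty$ as $|x|\to\infty$. Then there are $a,q>0$ such that
$$\min_{|x|=r}P(x)=a\,r^q(1+o(1))\quad\text{as }r\to\infty.$$
In particular $(1+|x|)^Ne^{-nP(x)}$ is bounded for every $N$.
\end{prop}

\end{document}
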